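\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\BB}{\mathbb{B}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Second derivative estimates for augmented Hessian equations]{A short proof of integral-to-pointwise second derivative estimates for augmented Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Duncan, which bounds the Hessian of a solution to an augmented Hessian equation locally in terms of its $C^1$ and $W^{2,p}$ norms. We rescale at a weighted maximum of the Laplacian and apply the area formula once. This treats all cases of the theorem together. When no structure is assumed of the lower order terms, it also weakens the requirement $p>\gamma+n$ to $p>\gamma+n/2$, where $\gamma$ measures the degeneracy of the operator.
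\end{abstract}

\maketitle

\section{Introduction}

This paper concerns interior second derivative estimates for the augmented Hessian equation
\begin{equation}\label{eq}
f\big(\lambda(\nabla^2u-A[u])\big)=B[u],\qquad \lambda(\nabla^2u-A[u])\in\Gamma,
\end{equation}
on a domain $\Omega$ in a smooth Riemannian manifold $(M^n,g)$, $n\ge2$. Here $A[u]=A(x,u,du)$ is a symmetric $(0,2)$-tensor, $B[u]=B(x,u,du)$ is a positive function, and $\lambda$ denotes eigenvalues with respect to $g$. Write $\sigma_k$ for the elementary symmetric polynomials and $\Gamma_k^+=\{\sigma_1>0,\dots,\sigma_k>0\}$. We make the usual assumptions, which go back to Caffarelli, Nirenberg \& Spruck \cite{CNS}:
\begin{align}
&\Gamma\text{ is an open convex symmetric cone with vertex }0,\quad \Gamma_n^+\subseteq\Gamma\subseteq\Gamma_1^+,\label{h1}\\
&f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)\text{ is symmetric, concave and homogeneous of degree one},\label{h2}\\
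&f>0\text{ and }f_i:=\partial f/\partial\lambda_i>0\text{ in }\Gamma,\quad f=0\text{ on }\partial\Gamma.\label{h3}
\end{align}

Equations of this form occur in optimal transport and conformal geometry. For general $A$, a $C^1$ bound on $u$ does not give a local bound on $\nabla^2u$. Duncan \cite{Du} showed that an additional $W^{2,p}$ bound does, provided that the ellipticity degenerates at most polynomially. To state his condition, let $F(X)$ be the derivative of $X\mapsto f(\lambda(X))$ at a symmetric matrix $X$. One asks for constants $\Lambda>0$ and $\gamma\ge0$ such that
\begin{equation}\label{deg}
\frac{(\tr F(X))^n}{\det F(X)}\le\Lambda\Big(\frac{\tr X}{f(\lambda(X))}\Big)^\gamma\qquad\text{whenever }\lambda(X)\in\Gamma.
\end{equation}

\noindent\textbf{Example 1:} For $(\sigma_k^{1/k},\Gamma_k^+)$ with $k\ge2$, one can take $\gamma=k(k-1)$ \cite[Proposition 4.2]{LB}.\smallskip

\noindent\textbf{Example 2:} If $(1,0,\dots,0)\in\Gamma$, one can take $\gamma=0$ \cite[Proposition A.1]{LN}.\medskip

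For $\tau\in(0,1]$ and $e=(1,\dots,1)$, put
\[
\lambda^\tau=\tau\lambda+(1-\tau)\sigma_1(\lambda)e,\qquad f^\tau(\lambda)=f(\lambda^\tau),\qquad \Gamma^\tau=\{\lambda:\lambda^\tau\in\Gamma\}.
\]
We call $A$ \emph{convex in $\xi$} if $\xi\mapsto A_{ij}(x,z,\xi)\zeta^i\zeta^j$ is convex for all $x$, $z$ and $\zeta$. Our aim is to prove the following.

\begin{thm}\label{main}
Let $\Omega$ be a bounded domain in $(M^n,g)$ and let $\Omega'\Subset\Omega$. Suppose that $(f,\Gamma)$ satisfies \eqref{h1}--\eqref{deg}, that $\Gamma\subseteq(\Gamma_2^+)^\tau$ for some $\tau\in(0,1]$, and that $A(x,z,\xi)$ and $B(x,z,\xi)>0$ are of class $C^2_{\mathrm{loc}}$. Assume one of the following:
\begin{enumerate}
\item[(a)] $A$ and $B$ are convex in $\xi$, and $\epsilon:=p-\gamma>0$;
\item[(b)] $A$ is convex in $\xi$, $(f,\Gamma)=((\sigma_2^{1/2})^\tau,(\Gamma_2^+)^\tau)$, and $\epsilon:=p-\gamma>0$;
\item[(c)] $\epsilon:=p-\gamma-n/2>0$.
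\end{enumerate}
Then every solution $u\in C^4(\Omega)$ to \eqref{eq} satisfies
\begin{equation}\label{est}
\|\nabla^2u\|_{L^\infty(\Omega')}\le C\Big(1+\int_\Omega|\nabla^2u|^p\,dv_g\Big)^{1/\epsilon},
\end{equation}
where $C$ depends only on $f,\Gamma,n,p,g,A,B,\Omega,\Omega'$ and an upper bound for $\|u\|_{C^1(\Omega)}$.
\end{thm}

This contains the main theorem of \cite{Du} (Theorem 1.1 there), in which (c) is replaced by the stronger hypothesis $p>\gamma+n$.

\begin{rmk}
The other two theorems of \cite{Du} follow as well. For $(\sigma_2^{1/2},\Gamma_2^+)$, condition (c) reads $p>2+n/2$. Since $2+n/2\le 3n/2$, this covers the range $p>3n/2$ obtained by Moser iteration in \cite[Theorem 1.5]{Du}. For \cite[Theorem 1.3]{Du}, see Remark \ref{L1}.
\end{rmk}

Duncan also asks in \cite{Du} whether convexity of $A$ can be relaxed to \emph{regularity}, the weak form of the condition of Ma, Trudinger \& Wang \cite{MTW}:
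\begin{equation}\label{reg}
\partial_{\xi_k}\partial_{\xi_l}A_{ij}\,\zeta^i\zeta^j\eta_k\eta_l\ge0\qquad\text{whenever }\eta_i\zeta^i=0.
\end{equation}
A short supplement, not needed for Theorem \ref{main}, shows that it can.

\begin{thm}\label{regthm}
Cases \textup{(a)} and \textup{(b)} of Theorem \ref{main} remain true if the convexity of $A$ is replaced by \eqref{reg}.
\end{thm}

We turn to earlier work. For $k$-Hessian equations, Urbas \cite{U1,U2} passed from $W^{2,p}$ bounds to $C^{1,1}$ bounds using the divergence structure, and Duncan \& Nguyen \cite{DN} did so for the $\sigma_k$-Yamabe equation on Euclidean domains. Bao, Chen, Guan \& Ji \cite{BCGJ} treated a Hessian quotient equation with the Alexandrov--Bakelman--Pucci (ABP) estimate instead. Their method was extended in \cite{LB,Du0,Du}. In \cite{Du}, it consists of deriving a differential inequality for $\Delta u$ times a cutoff function, bounding third derivatives on the upper contact set of this product, applying the ABP estimate, and absorbing four weighted integrals.

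Our proof starts from the same linearised inequality for $\Delta u$, but without a cutoff function, and replaces the remaining steps by one observation. Near a suitable weighted maximum point, $\Delta u$ is bounded by a fixed multiple of its value $m$ at that point. After rescaling, all the error terms are therefore constants, and the area formula shows directly that $\Delta u$ is comparable to $m$ on a fraction $cm^{-\gamma}$ of a small ball. Integrating over this set gives \eqref{est}. Without convexity one merely shrinks the ball by the factor $m^{-1/2}$, which accounts for the term $n/2$ in (c).

The two devices involved are classical. The weighted maximum point is the point-picking argument familiar from geometric analysis, as in Schoen \cite{Sch}. Touching a graph by paraboloids and applying the area formula is the idea underlying the ABP estimate, and we use it in the manner of Savin \cite{Sav} (see also Mooney \cite{Mo}). The resulting Lemma \ref{lmp} is a variant of Trudinger's local maximum principle \cite{Tr}. Bowman \cite{Bo} recently proved another variant for degenerate equations by a touching argument. None of these results is used in the proof.

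Section \ref{s2} contains the proof of Theorem \ref{main}, and Section \ref{s3} that of Theorem \ref{regthm}.

\section{Proof of Theorem \ref{main}}\label{s2}

We use the following conventions.\medskip

\noindent$\bullet$ $\BB_r$ is the ball of radius $r$ about $0\in\mathbb R^n$. Finitely many coordinate balls $\BB_{1/2}$ with $\overline\BB_1\subset\Omega$ cover $\overline{\Omega'}$, so we work in one such chart and estimate $\nabla^2u$ on $\BB_{1/2}$.\medskip

\noindent$\bullet$ $\nabla$, $\Delta$ and $\tr$ refer to $g$, while $D$ and $\partial_i$ are Euclidean derivatives and $|E|$ is Lebesgue measure. Repeated upper and lower indices are summed.\medskip

\noindent$\bullet$ Except in Lemma \ref{lmp}, $C$ denotes positive constants with the dependence stated in Theorem \ref{main}, and $O(h)$ is a quantity bounded in modulus by $Ch$. On $\overline\BB_1$ the triple $(x,u,du)$ stays in a fixed compact set. There $A$, $B$ and their derivatives up to second order are $O(1)$, and $B\ge C^{-1}$.\medskip

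\noindent$\bullet$ $W=\nabla^2u-A[u]$ and $F=F(W)$. Recall that $f(\lambda(X))$ is a concave function of $X$, and that $F=\operatorname{diag}(f_1,\dots,f_n)$ in any orthonormal basis which diagonalises $W$ (see \cite{CNS}).\medskip

Define
\[
w=\Delta u+1+\max_{\overline\BB_1}|\tr A[u]|,\qquad a^{ij}=\frac{F^{ij}}{\tr F}.
\]
Then $(a^{ij})$ is positive definite, and
\begin{equation}\label{w}
1<1+\tr W\le w\le\tr W+C.
\end{equation}
The first lemma collects all that we need from the equation.

\begin{lem}\label{lin}
Let $\theta=0$ in cases \textup{(a)} and \textup{(b)}, and $\theta=1$ in case \textup{(c)}. Then $|\nabla^2u|\le Cw$ on $\overline\BB_1$, and for some constant $K\le C$,
\begin{equation}\label{sub}
\sum_ia^{ii}\le K,\qquad \det(a^{ij})\ge\frac1{Kw^{\gamma}},\qquad -a^{ij}\partial_i\partial_jw\le K\big(|Dw|+w^{1+\theta}\big).
\end{equation}
\end{lem}

The second is a statement about arbitrary functions on the unit ball.

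\begin{lem}\label{lmp}
Let $K>0$, $\gamma,\theta\ge0$ and $\epsilon=p-\gamma-n\theta/2>0$. Suppose that $w\in C^2(\overline\BB_1)$, $w\ge1$, satisfies \eqref{sub} for some positive definite symmetric matrices $(a^{ij}(x))$. Then
\[
\sup_{\BB_{1/2}}w^\epsilon\le C\int_{\BB_1}w^p\,dx,\qquad C=C(n,K,\gamma,\theta,p).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lin}]
Let $\lambda=\lambda(W)$ and $\kappa=\tau+n(1-\tau)$. Since $\lambda^\tau\in\Gamma_2^+$,
\[
\tau^2|\lambda|^2\le|\lambda^\tau|^2=\sigma_1(\lambda^\tau)^2-2\sigma_2(\lambda^\tau)\le\kappa^2(\tr W)^2.
\]
By \eqref{w}, both $\nabla^2u$ and $D^2u$ are therefore $O(w)$. The first bound in \eqref{sub} is clear, and the second follows from \eqref{deg}, since $\tr W/f(\lambda)=\tr W/B[u]\le Cw$. Note also that concavity and homogeneity give
\begin{equation}\label{trF}
\tr F=f(\lambda)+\sum_if_i(\lambda)(1-\lambda_i)\ge f(e)>0.
\end{equation}

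For the third bound, take the Laplacian of \eqref{eq}. By concavity,
\begin{equation}\label{conc}
\Delta(B[u])\le F^{ij}(\Delta\nabla^2u)_{ij}-F^{ij}(\Delta A[u])_{ij}.
\end{equation}
The Ricci identities give
\[
(\Delta\nabla^2u)_{ij}=\nabla_i\nabla_j\Delta u+O(w)=\partial_i\partial_jw+O(|Dw|+w).
\]
If $T$ is $B$ or a component $A_{ij}$, the chain rule gives $D(T[u])=O(w)$ and
\[
g^{ab}\partial_a\partial_b(T[u])=Q(T)+\frac{\partial T}{\partial\xi_k}\,g^{ab}\partial_a\partial_b\partial_ku+O(w),
\]
where
\[
Q(T)=\frac{\partial^2T}{\partial\xi_k\partial\xi_l}\,g^{ab}\,\partial_a\partial_ku\,\partial_b\partial_lu.
\]
Here $g^{ab}\partial_a\partial_b\partial_ku=\partial_kw+O(w)$. Replacing $g^{ab}\partial_a\partial_b$ by $\Delta$ changes the components of $A[u]$ and $B[u]$ so differentiated by $O(w)$, as the difference is a first order operator. Since $F^{ij}=O(\tr F)$, we conclude from \eqref{trF} and \eqref{conc} that
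\begin{equation}\label{key}
F^{ij}\partial_i\partial_jw\ge F^{ij}Q(A_{ij})+Q(B)-C(|Dw|+w)\tr F.
\end{equation}

We always have $Q(T)=O(w^2)$, which with \eqref{trF} settles case (c). If $A$ is convex in $\xi$, then $F^{ij}Q(A_{ij})\ge0$ because $F$ is positive definite. In case (a) we also have $Q(B)\ge0$. In case (b),
\[
\tr F=\frac{d}{dt}\Big|_{t=0}\sigma_2^{1/2}(\lambda^\tau+t\kappa e)=\frac{(n-1)\kappa^2\tr W}{2B[u]}.
\]
Thus $w\le C\tr F$ by \eqref{w} and \eqref{trF}, and so $Q(B)\ge-Cw\tr F$. In each case, dividing \eqref{key} by $\tr F$ gives the third bound in \eqref{sub}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmp}]
Let $\beta=n/\epsilon$, and let $x_0\in\BB_1$ be a maximum point of $(1-|x|)^\beta w(x)$. Put
\[
d=1-|x_0|,\qquad m=w(x_0),\qquad r=\tfrac12d\,m^{-\theta/2},\qquad v(y)=\frac{w(x_0+ry)}{m}\quad(y\in\overline\BB_1).
\]
If $|x-x_0|\le r$, then $1-|x|\ge d/2$. The choice of $x_0$ therefore gives $v\le N:=2^\beta$. Since $r\le1$ and $r^2m^\theta\le1$, it follows from \eqref{sub} that, with $a^{ij}$ evaluated at $x_0+ry$,
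\begin{equation}\label{scaled}
\det(a^{ij})\ge C^{-1}m^{-\gamma},\qquad -a^{ij}\partial_i\partial_jv\le C(|Dv|+1).
\end{equation}

The function $\phi(y)=N|y|^2-v(y)$ equals $-1$ at the origin and is nonnegative on $\partial\BB_1$. So for each $\zeta\in\BB_{1/2}$, the minimum of $\phi(y)-\zeta\cdot y$ over $\overline\BB_1$ is at most $-1$ and is attained at an interior point. At that point $D\phi=\zeta$, $D^2\phi\ge0$ and $v\ge-\phi\ge1/2$. In other words, $D\phi(E)\supseteq\BB_{1/2}$, where
\[
E=\{y\in\overline\BB_1:\ v\ge\tfrac12,\ |D\phi|\le\tfrac12,\ D^2\phi\ge0\}.
\]
On $E$ we have $|Dv|\le2N+1$, so $a^{ij}\partial_i\partial_j\phi\le C$ by \eqref{scaled} and the first bound in \eqref{sub}. The area formula and the arithmetic-geometric mean inequality now give
\[
|\BB_{1/2}|\le\int_E\det D^2\phi\,dy\le\int_E\frac{(a^{ij}\partial_i\partial_j\phi)^n}{n^n\det(a^{ij})}\,dy\le Cm^\gamma|E|.
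\]
As $w\ge m/2$ on $x_0+rE$, we obtain
\[
\int_{\BB_1}w^p\,dx\ge\Big(\frac m2\Big)^pr^n|E|\ge C^{-1}d^nm^{p-\gamma-n\theta/2}=C^{-1}(d^\beta m)^\epsilon.
\]
Finally, $d^\beta m\ge2^{-\beta}\sup_{\BB_{1/2}}w$ by the choice of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{lin} and \ref{lmp}, and since $w\le C(1+|\nabla^2u|)$,
\[
\sup_{\BB_{1/2}}|\nabla^2u|^\epsilon\le C\sup_{\BB_{1/2}}w^\epsilon\le C\int_{\BB_1}w^p\,dx\le C\Big(1+\int_\Omega|\nabla^2u|^p\,dv_g\Big).\qedhere
\]
\end{proof}

\begin{rmk}\label{L1}
If $\gamma<1$, we may take $p=1$ in cases (a) and (b). The divergence theorem gives $\int_{\BB_1}w\,dv_g\le C$, so $\|\nabla^2u\|_{L^\infty(\Omega')}\le C$ with no integral on the right. In view of Example 2, this contains \cite[Theorem 1.3]{Du}.
\end{rmk}

\section{Proof of Theorem \ref{regthm}}\label{s3}

We add a multiple of $|\nabla u|^2$ to $w$, as is customary in Pogorelov-type estimates (see Trudinger \& Wang \cite{TW} for regular $A$).

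\begin{proof}[Proof of Theorem \ref{regthm}]
Convexity of $A$ was used only to discard $F^{ij}Q(A_{ij})$ in \eqref{key}. Let $S=\sum_if_i\lambda_i^2$, where $\lambda=\lambda(W)$. Since $\partial_i\partial_ju=W_{ij}+O(1)$, we may replace $D^2u$ by $W$ in this term at the cost of $O(w\tr F)$. The resulting expression is tensorial, and in an orthonormal basis diagonalising $W$ we find
\[
F^{ij}Q(A_{ij})=\sum_{i,k}f_i\lambda_k^2\,\frac{\partial^2A_{ii}}{\partial\xi_k^2}+O(w\tr F)\ge-C_1S-Cw\tr F
\]
for some constant $0\le C_1\le C$, because the summands with $i\ne k$ are nonnegative by \eqref{reg}. Differentiating \eqref{eq} once gives $F^{ij}\nabla_k\nabla_i\nabla_ju=O(w\tr F)$. Together with the Ricci identity and $D|\nabla u|^2=O(w)$, this yields
\[
\tfrac12F^{ij}\partial_i\partial_j|\nabla u|^2=S+O(w\tr F).
\]
Put $\tilde w=w+\frac12C_1|\nabla u|^2$, so that $w\le\tilde w\le Cw$ and $|Dw|\le|D\tilde w|+Cw$. As before, $Q(B)\ge-Cw\tr F$ in both cases. Hence \eqref{key} and the last two displays show that $\tilde w$ satisfies \eqref{sub} with $\theta=0$. Applying Lemma \ref{lmp} to $\tilde w$ gives \eqref{est}.
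\end{proof}

\end{document}
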